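\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\title[Modified scattering for NLS, $0<p<2/N$]{Modified scattering in weighted spaces for the defocusing nonlinear Schr\"odinger equation with $0<p<2/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
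\subjclass[2020]{Primary: 35Q55, 35B40; secondary: 35P25, 42B37}
\keywords{Nonlinear Schr\"odinger equation, long-range scattering, modified wave operator, non-vanishing solutions, loss of derivatives}

\begin{document}

\begin{abstract}
We study the large time behavior of the equation $iu_t+\frac12\Delta u=|u|^pu$, $x\in\R^N$, for all subcritical long-range powers $0<p<2/N$. In a weighted class of non-vanishing functions of finite regularity, of the kind introduced by Cazenave and Naumkin, we construct the modified wave operator for final data of any size and determine its range. It is a homeomorphism between open sets, once the final modulus carries $\kappa=\frac{2}{Np}-1$ derivatives more than the solution and the final phase carries $\kappa$ derivatives fewer. This shift cannot be avoided. As a consequence, for every $0<p<2/N$ we obtain an open set of large initial data whose solutions decay at the linear rate and scatter, with all divergent terms of the phase identified.
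\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions of the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&iu_t+\tfrac12\Delta u=|u|^pu,\quad x\in\R^N,\ t\in\R,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
where $N\geq1$ and $0<p<\frac2N$. The mass $\|u(t)\|_{L^2}^2$ is conserved and every $L^2$ datum generates a global solution \cite{Ts}.

For $p\leq\frac2N$ nontrivial solutions are not asymptotically free \cite{Ba}. At $p=\frac2N$ the free dynamics has to be corrected by a logarithmic phase, see \cite{Oz,HN,CN2,SW2}. For $p<\frac2N$ the phase grows like a power of $t$, and much less is known.

For the initial value problem with $N=1$, Hayashi, Kaikina and Naumkin \cite{HKN} treated small, analytic, non-vanishing data. They found the asymptotics for $1<p<2$; for $p\leq1$ their formula contains a growing phase which is only estimated. For $N\geq2$ and a class of large non-vanishing data, Han (2024) proved linear decay, and obtained the asymptotics when $p>4/(N+\sqrt{N^2+8N})$; we quote this work from \cite{SW1,KM}. For general solutions, a limit of the rescaled density was obtained in \cite{CCH}.

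The existence of modified wave operators was stated as an open problem in \cite{HKN}. Shen and Wu \cite{SW1} recently constructed them for all $0<p<\frac2N$ and small, non-vanishing, \emph{analytic} final data, and found the higher order corrections needed for $p\leq\frac1N$. Without analyticity, Kawamoto and Mizutani \cite{KM} constructed them for $N=1$ and $4/\sqrt7<p<2$, as a map from $\mathcal FH^3$ to $\mathcal FH^1$ (with some improvement depending on $p$). To our knowledge, three questions were left open. Do wave operators exist at finite regularity for the remaining $N$ and $p$? Does modified scattering hold for an open set of initial data when $p\leq\frac1N$? Which spaces of final data and of solutions correspond to each other?

We answer these questions, for all $N$ and $p$, within a class of non-vanishing solutions. We start from the idea of Cazenave and Naumkin \cite{CN1}, in the form with real weights $m>\frac N2$ used by Arora, Ria\~no and Roudenko \cite{ARR} for the generalized Hartree equation. A lower bound $|v|\gtrsim\jb x^{-m}$ makes a low power nonlinearity smooth, and the pseudo-conformal transformation turns large times into a short interval, on which this bound can be kept. In \cite{CN1,ARR} the transformed equation has a coefficient which is integrable in time. Here it does not, and the problem becomes quasilinear.

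To state the results, fix $m>\frac N2$ and set
\[
\delta=\frac{Np}2\in(0,1),\qquad \kappa=\frac1\delta-1,\qquad W=\jb x^{-m}.
\]
We write the solution as
\begin{equation}\label{PC}
u(x,t)=t^{-\frac N2}e^{\frac{i|x|^2}{2t}}\,\overline v\Big(\frac xt,\frac1t\Big),\qquad v=We^{\psi},\qquad \psi=a+i\phi,
\end{equation}
with $a,\phi$ real. Then \eqref{NLS} on $[1/T,\infty)$ is equivalent to
\begin{equation}\label{veq}
iv_t+\tfrac12\Delta v=t^{\delta-2}|v|^pv,\qquad 0<t\leq T.
\end{equation}
We always take $T\leq1$.

Let $f_\la=P_\la f$, $\la\in\{1,2,4,\dots\}$, be an inhomogeneous Littlewood--Paley decomposition with real radial symbols, and let $\|f\|_{\CC^r}=\sup_\la\la^r\|f_\la\|_{L^\infty}$ be the H\"older--Zygmund norm. A classical solution $\psi$ on $(0,T]$ is called \emph{regular} if
\begin{equation}\label{regular}
\sup_{0<t\leq T}\big(\|a(t)\|_{\CC^{r_0}}+t^{1-\delta}\|\phi(t)\|_{\CC^{r_0}}\big)<\infty,
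\end{equation}
where $r_0=r_0(N,p,m)$ is fixed in Section \ref{S:main}. Next, put
\[
\|f\|_\la=\|\jb x^{-m}f\|_{L^2}+\la^{-m}\sup_{y\in\R^N}\|f\|_{L^2(B(y,\la))},\qquad \Lambda_\la(x)=1+\la^\kappa W(x)^{1/N}.
\]
Let $\X^s$ be the space of bounded complex functions, and $\Y^s$ the space of pairs of bounded real functions, for which the following norms are finite:
\begin{equation}\label{spaces}
\|\psi\|_{\X^s}^2=\sum_\la\la^{2s}\|\psi_\la\|_\la^2,\qquad
\|(f,g)\|_{\Y^s}^2=\sum_\la\la^{2s}\big(\|\Lambda_\la f_\la\|_\la^2+\|\Lambda_\la^{-1}g_\la\|_\la^2\big).
\end{equation}
They contain $\CC^{s+1}$ and $\CC^{s+\kappa+1}\times\CC^{s+1}$, respectively. On functions supported in a fixed ball, they are $H^s$ and $H^{s+\kappa}\times H^{s-\kappa}$.

Given $a_+$, let $A_+=a_++\log W$. The phase correction is
\begin{equation}\label{Phi}
\Phi(t)=\sum_{1\leq j\leq1/\delta}t^{j\delta-1}\Phi_j[A_+]+(\log t+\mathcal L)R[A_+],\qquad \mathcal Lf=\sum_\la2\log(\la\Lambda_\la)f_\la.
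\end{equation}
Here $\Phi_1[A]=e^{pA}/(1-\delta)$. The other $\Phi_j$ and $R$ are differential expressions given by \eqref{rec1} and \eqref{rec2}, and $R=0$ unless $1/\delta$ is an integer. We say that $\psi$ has \emph{scattering data} $(a_+,\phi_+)$ if
\begin{equation}\label{scat}
\|a(t)-a_+\|_{L^\infty}+\|\phi(t)-\phi_+-\Phi(t)\|_{L^\infty}=O(t^\ep)\quad\text{as }t\to0,
\end{equation}
where $\ep\in(0,\delta)$ is fixed so that $\ep<j\delta-1$ for all integers $j>1/\delta$. For $u$ this means that, uniformly in $x$ as $t\to\infty$,
\begin{equation}\label{uasym}
u(x,t)=t^{-\frac N2}e^{\frac{i|x|^2}{2t}}\big(We^{a_+-i\phi_+-i\Phi(1/t)}\big)\Big(\frac xt\Big)\big(1+O(t^{-\ep})\big).
\end{equation}

\begin{theorem}\label{mainTHM}
Let $N\geq1$, $0<p<\frac2N$ and $m>\frac N2$. There is $s_0=s_0(N,p,m)$ such that the following holds for all $s\geq s_0$.
\begin{itemize}
\item[(i)] For every $(a_+,\phi_+)\in\Y^s$ there is a regular solution $\psi\in C((0,T];\X^s)$ with these scattering data, where $T>0$ is uniform on bounded subsets of $\Y^s$. Two regular solutions with the same scattering data coincide.
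\item[(ii)] For $0<T\leq1$, let $\mathcal U_T$ be the set of elements of $\X^s$ which are the value $\psi(T)$ of a regular solution on $(0,T]$. Then $\mathcal U_T$ is open, each of these solutions has scattering data in $\Y^s$, and
\[
\psi(T)\mapsto(a_+,\phi_+)
\]
is a homeomorphism of $\mathcal U_T$ onto an open subset $\mathcal V_T$ of $\Y^s$.
\end{itemize}
\end{theorem}

By (i), any ball of $\Y^s$ lies in $\mathcal V_T$ when $T$ is small. Each regular solution extends through \eqref{PC} to a global $L^2$ solution of \eqref{NLS}. Thus the modified wave operator $(a_+,\phi_+)\mapsto u_0$ is defined on all of $\Y^s$.

\begin{rem}
The weight $\Lambda_\la$ has the following origin. A perturbation of $a$ at frequency $\la$ behaves like an oscillator of frequency $\varpi\sim\la^2+t^{\delta/2-1}W^{p/2}\la$. As $t$ decreases, its amplitude decreases like $\varpi^{-1/2}$, while that of the phase increases like $\varpi^{1/2}$. The oscillation stops when $t\varpi\sim1$, and at that moment $(\varpi/\la^2)^{1/2}\sim\Lambda_\la$. The main step of the proof, Proposition \ref{propmain}, establishes this behavior for the nonlinear equation, in both time directions.
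\end{rem}

We derive two consequences. The first extends the scattering theorems for oscillating data in \cite{CN1,CN2} to all powers below $\frac2N$.

\begin{theorem}\label{cauchy}
Let $N,p,m,s$ be as in Theorem \ref{mainTHM}, and let $u_0=e^{\frac{ib|x|^2}2}\jb x^{-m}e^{\psi_0}$ with $\psi_0\in\X^s$. If $b$ is sufficiently large in terms of $\|\psi_0\|_{\X^s}$, then the solution of \eqref{NLS} satisfies
\begin{equation}\label{decay}
|u(x,t)|\sim(1+bt)^{-\frac N2}\Big\langle\frac x{1+bt}\Big\rangle^{-m},\qquad x\in\R^N,\ t\geq0.
\end{equation}
Moreover, the rescaled solution $u_b(x,t)=b^{-2/p}u\big(\frac xb,\frac{t-b}{b^2}\big)$ satisfies \eqref{uasym} for some $(a_+,\phi_+)\in\Y^s$, which depends continuously on $\psi_0$.
\end{theorem}

The second shows that the shift by $\kappa$ is also exact in the usual weighted spaces.

\begin{corollary}\label{sharp}
Let $a_+,\phi_+\in H^{s_0+\kappa}$ be real and compactly supported, let $u$ be the solution given by Theorem \ref{mainTHM} (i), and let $t\geq1/T$. Then, for every $s\geq s_0$,
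\[
\jb x^se^{-it\Delta/2}u(t)\in L^2\quad\Longleftrightarrow\quad a_+\in H^{s+\kappa}\ \text{ and }\ \phi_+\in H^{s-\kappa}.
\]
\end{corollary}

\begin{rem}
\begin{itemize}
\item[(i)] If the final state $We^{a_+-i\phi_+}$ is measured by a single Sobolev index, then by Corollary \ref{sharp} both the wave operator and its inverse lose exactly $\kappa$ derivatives on such data. Note that $\kappa\to\infty$ as $p\to0$.
\item[(ii)] We do not treat final states with zeros, which are allowed in \cite{KM}, or the focusing sign, which is allowed in the analytic setting of \cite{SW1}. We do not claim that every solution of \eqref{NLS} is regular. The index $s_0$ is not optimized.
\item[(iii)] Several ingredients come from earlier work. Finite expansions of the phase go back to \cite{GV}, and are used with logarithmic variables in \cite{SW1}. The energy $E$ of Lemma \ref{lemE} is a form of the linearized energies in \cite{BDD,CR,KM}. For $p=\frac2N$, oscillating and non-oscillating regimes are separated in \cite{BV,SW2}. A comparable shift of derivatives occurs for linear waves near a Kasner singularity \cite{Li}. We also use Alinhac's ghost weight \cite{Al} and the frequency weights of Koch and Tzvetkov \cite{KT}.
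\end{itemize}
\end{rem}

Section \ref{S:prelim} collects weighted estimates and the local theory. Theorem \ref{mainTHM} is proved in Section \ref{S:main}, Theorem \ref{cauchy} in Section \ref{S:cauchy}, and Corollary \ref{sharp} in Section \ref{S:sharp}.

\medskip
{\bf Notation.} We write $\jb x=(1+|x|^2)^{1/2}$. A sum over $\la'\sim\la$ runs over dyadic numbers within a fixed factor of $\la$; this factor may be enlarged finitely many times. The letter $D\geq1$ denotes a number which depends only on $N,p,m$, and in particular not on the regularity indices $r,s$. It may increase until it is fixed in Subsection \ref{S:end}. For later use in Section \ref{S:cauchy}, from now on we allow
\[
W=c\jb x^{-m},\qquad 0<c\leq1,
\]
in \eqref{PC} and in $\Lambda_\la$. The norms $\|\cdot\|_\la$ are unchanged, and all constants are independent of $c$.

\section{Preliminary estimates}\label{S:prelim}

\subsection{Weights and paralinearization}

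Fix $\la$. We call $w>0$ \emph{temperate} if $w(x)\leq C_0\jb{\la(x-y)}^{C_0}w(y)$ for all $x,y$. Sums, products and real powers of temperate weights are temperate. We write
\[
U\preceq V\quad\text{if}\quad\|wU\|_{L^2}\leq C\|wV\|_{L^2}\ \text{ for every temperate }w,
\]
where $C$ is independent of $\la$ and depends on $w$ only through $C_0$. Both sides of this relation may be multiplied by a temperate weight. If $k$ decreases rapidly, Young's inequality gives $\la^Nk(\la\,\cdot)*|U|\preceq U$. Hence
\begin{equation}\label{Bern}
\nabla^jf_\la\preceq\la^jf_\la,\qquad\text{and}\qquad\la f_\la\preceq\nabla f_\la\quad\text{if }\la\geq2.
\end{equation}

Let $\Omega_\la$ consist of the constant $1$ and the functions $\jb{x/\la}^m\jb{(x-y)/\la}^{-N}$, $y\in\R^N$. These weights are uniformly temperate. Since $\jb x^{-m}\jb{x/\la}^m\sim\jb x^{-m}+\la^{-m}$, we have
\begin{equation}\label{omega}
\|f\|_\la\sim\sup_{\omega\in\Omega_\la}\|\omega\jb x^{-m}f\|_{L^2},\qquad|\nabla\omega|\lesssim\la^{-1}\omega.
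\end{equation}
The norms $\|\cdot\|_\la$ and $\|\cdot\|_{\la'}$ are comparable for $\la'\sim\la$. The condition $m>\frac N2$ and the local Bernstein inequality give
\begin{equation}\label{embed}
\|f\|_\la\lesssim\|f\|_{L^\infty},\qquad\|f_\la\|_{L^\infty}\lesssim\la^{m+N/2}\|f_\la\|_\la.
\end{equation}
Thus, for $s>D$, the spaces $\X^s$ and $\Y^s$ are complete and embed in $\CC^{s-D}$.

We recall Bony's theorem (\cite{Bo}, see also \cite[Section 2.8]{BCD}). If $F$ is smooth and $g\in\CC^\varrho(\R^N;\R^n)$, with $\varrho>0$ not an integer, then $F(g)-T_{F'(g)}g$ is bounded in $\CC^{2\varrho}$ in terms of $\|g\|_{\CC^\varrho}$. Here $T_kg=\sum_\la k_{\leq\la/8}\,g_\la$.

\begin{lemma}\label{lempara}
Let $f=(f^1,\dots,f^n)$ be real with $\|f\|_{\CC^r}\leq K$, and let
\[
H=W^{l}F\big(z,(\partial^\nu f^i)_{|\nu|\leq k_i}\big),
\]
where $l\geq0$, $F$ is smooth, and $z(x)$ is a fixed vector function, bounded together with all its derivatives. Let $k=\max k_i$, $r\geq k+2$, and let $H'$ be the linearization of $H$ with respect to $f$. Then, with constants depending on $K$,
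\[
H'f_\la\preceq W^l\sum_i\la^{k_i}|f^i_\la|,\qquad
P_\la H-H'f_\la\preceq W^l\sum_i\sum_{\la'\sim\la}\la^{k_i-1}|f^i_{\la'}|+\la^{2k+1-2r}.
\]
\end{lemma}

\begin{proof}
The coefficients $h_{i\nu}$ of $H'$ are bounded in $\CC^{r-k}$ and satisfy $|h_{i\nu}|+|\nabla h_{i\nu}|\lesssim W^l$. So the first bound follows from \eqref{Bern}.

For the second, apply Bony's theorem to $g=(W^l,z,\partial^\nu f^i)$, with $r-k-\frac12\leq\varrho\leq r-k$. The dyadic pieces of $W^l$ and $z$ decay faster than any power of $\la$. Removing the frequency truncation from $h_{i\nu}$ costs $O(\la^{2k-2r})$. Therefore
\[
P_\la H=\sum_{i,\nu}\sum_{\la'\sim\la}P_\la\big(h_{i\nu}\partial^\nu f^i_{\la'}\big)+O_{L^\infty}(\la^{2k+1-2r}).
\]
Commuting $P_\la$ with $h_{i\nu}$ produces $H'f_\la$. Since $|h_{i\nu}(x)-h_{i\nu}(y)|\lesssim|x-y|\jb{x-y}^{ml}W^l(y)$, we have $[P_\la,h_{i\nu}]U\preceq\la^{-1}W^lU$, and \eqref{Bern} finishes the proof.
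\end{proof}

Take $k=0$ and use \eqref{embed}. It follows that, for $s\geq D$, composition with a smooth function maps bounded sets of $\X^s$ to bounded sets. In particular, $\X^s$ is an algebra. Writing $F(f)-F(g)=\widetilde F(f,g)(f-g)$, we see that composition is also Lipschitz on bounded sets.

\subsection{The linear equations and the local theory}

\begin{lemma}\label{lemgroup}
For $s\geq D$, the operators $U(t)=\jb x^me^{it\Delta/2}\jb x^{-m}$ form a strongly continuous group on $\X^s$.
\end{lemma}

\begin{proof}
Let $v=\jb x^{-m}f$ and
\[
|g|_\la=\|\jb x^mg\|_\la\sim\|g\|_{L^2}+\sup_y\jb{y/\la}^m\|g\|_{L^2(B(y,\la))}.
\]
For $\la'\not\sim\la$, only frequencies $\gtrsim\max(\la,\la')$ of the weight contribute to $P_\la(\jb x^{-m}f_{\la'})$ or to $P_\la(\jb x^mv_{\la'})$. That part of $\jb x^{\pm m}$ is $O(\max(\la,\la')^{-k}\jb x^{\pm m})$ for every $k$. Hence
\begin{equation}\label{commW}
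\jb x^mv_\la\preceq\sum_{\la'\sim\la}|f_{\la'}|+\la^{-k}\|f\|_{L^\infty},\qquad
f_\la\preceq\sum_{\la'\sim\la}\jb x^m|v_{\la'}|+\la^{-k}\|f\|_{L^\infty}.
\end{equation}
As in \eqref{embed}, $\|f\|_{L^\infty}\lesssim\sum\la^{m+N/2}|v_\la|_\la$. We conclude that $\|f\|_{\X^s}^2\sim\sum\la^{2s}|v_\la|_\la^2$.

For $|t|\leq1$, the kernel of $e^{it\Delta/2}\sum_{\la'\sim\la}P_{\la'}$ is $O(|x|^{-k})$ on $|x|\geq C\la$ for every $k$, by non-stationary phase. Decompose $\R^N$ into cubes of side $\la$. Using unitarity for nearby cubes and the kernel bound for distant ones, we get $|e^{it\Delta/2}v_\la|_\la\lesssim|v_\la|_\la$. Each dyadic piece is Lipschitz in $t$ by \eqref{Bern}, so strong continuity follows by dominated convergence.
\end{proof}

The next statement is the local theory of \cite{CN1,ARR}, adapted to our space.

\begin{prop}\label{proplocal}
Let $s\geq D$, $t_0\in(0,1]$ and $\psi_0\in\X^s$. There is a unique solution $v=We^\psi$ of \eqref{veq} with $\psi(t_0)=\psi_0$ and $\psi$ continuous in $\X^s$, on an interval around $t_0$ whose length depends only on $\|\psi_0\|_{\X^s}$ and a lower bound for $t_0$. The solution is a locally Lipschitz function of $\psi_0$.
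\end{prop}

\begin{proof}
We solve
\[
f(t)=U(t-t_0)e^{\psi_0}-i\int_{t_0}^tU(t-t')\,t'^{\,\delta-2}W^p|f|^pf\,dt'
\]
in a large ball of $C(I;\X^s)$, intersected with the set $\{|e^{-\psi_0}f-1|\leq\frac12\}$. On this set $|f|$ is bounded below, so $|f|^pf$ agrees with a smooth function of $f$, and the nonlinearity is Lipschitz. Since $\X^s\subset\CC^3$, we have $\|U(t)f-f\|_{L^\infty}\lesssim|t|\|f\|_{\X^s}$. So the right-hand side defines a contraction of this set when $I$ is short. We put $\psi=\psi_0+\log(e^{-\psi_0}f)$. Uniqueness holds among all $v$ bounded in $L^2\cap L^\infty$, by Gronwall's inequality in $L^2$.
\end{proof}

We finish with two identities for the linearized equation. Given real functions $A,\phi,G$, let $\rho$ be a positive multiple of $e^{2A}$, and set
\[
\dv_\rho V=\rho^{-1}\dv(\rho V),\qquad L=-\tfrac12\dv_\rho\nabla=-\tfrac12\Delta-\nabla A\cdot\nabla,\qquad\dot f=f_t+\nabla\phi\cdot\nabla f.
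\]

\begin{lemma}\label{lemE}
Suppose that
\begin{equation}\label{lin}
\dot\alpha=L\varphi+F_1,\qquad\dot\varphi=-L\alpha-G\alpha+F_2,
\end{equation}
and let $E=\frac12|\nabla\alpha|^2+\frac12|\nabla\varphi|^2+G\alpha^2$. Then
\begin{align}
\dot E={}&\dot G\alpha^2+\dv_\rho\big(L\varphi\,\nabla\alpha-(L\alpha+G\alpha)\nabla\varphi\big)-\nabla^2\phi(\nabla\alpha,\nabla\alpha)-\nabla^2\phi(\nabla\varphi,\nabla\varphi)\label{idE}\\
&+\nabla\alpha\cdot\nabla F_1+\nabla\varphi\cdot\nabla F_2+2G\alpha F_1,\notag\\
(\alpha\varphi)^{\textstyle\cdot}={}&E-|\nabla\alpha|^2-2G\alpha^2+\tfrac12\dv_\rho(\alpha\nabla\alpha-\varphi\nabla\varphi)+\varphi F_1+\alpha F_2.\label{idV}
\end{align}
\end{lemma}

\begin{proof}
Use $(\nabla f)^{\textstyle\cdot}=\nabla\dot f-\nabla^2\phi\,\nabla f$ and $\dv_\rho(g\nabla f)=\nabla g\cdot\nabla f-2gLf$.
\end{proof}

\section{Proof of Theorem \ref{mainTHM}}\label{S:main}

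\subsection{The renormalized phase}

From now on $A=a+\log W$ and $\rho=\jb x^{-2m}e^{2a}$. Equation \eqref{veq} becomes
\begin{equation}\label{sys}
a_t=L\phi,\qquad\phi_t=-\tfrac12|\nabla\phi|^2-t^{\delta-2}e^{pA}+\tfrac12\big(\Delta A+|\nabla A|^2\big).
\end{equation}

Let $\PP_{j,k}$ be the real span of the expressions $e^{jpA}\partial^{\nu_1}A\cdots\partial^{\nu_l}A$ with $l\geq0$, $|\nu_i|\geq1$ and $\sum|\nu_i|=k$. Put $\PP_j=\PP_{j,2j-2}$, and let a prime denote linearization in $A$. If $\Pi\in\PP_k$ and $\widetilde\Pi\in\PP_l$, then $L\widetilde\Pi\in\PP_{l,2l}$, while $\Pi'L\widetilde\Pi$ and $\nabla\Pi\cdot\nabla\widetilde\Pi$ lie in $\PP_{k+l}$.

Let $J\geq1$ be the largest integer with $J\delta<1$. Define $H_j\in\PP_j$ for $j\leq2J$, and $\Psi_j\in\PP_j$ for $j\leq J$, by
\begin{equation}\label{rec1}
H_1=-e^{pA},\qquad H_j=-\sum_{\substack{k+l=j\\1\leq k,l\leq J}}\Big(\Psi_k'L\Psi_l+\tfrac12\nabla\Psi_k\cdot\nabla\Psi_l\Big)\ \ (j\geq2),\qquad\Psi_j=\frac{H_j}{j\delta-1}.
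\end{equation}
Let $R=H_{J+1}$ if $(J+1)\delta=1$, and $R=0$ otherwise. Evaluating these expressions at the current value $A(t)$, we set
\[
\Theta=\phi-\sum_{j\leq J}t^{j\delta-1}\Psi_j,\qquad\theta=\Theta-R\log t.
\]
Substitution in \eqref{sys} gives
\begin{equation}\label{ren}
a_t=\sum_{j\leq J}t^{j\delta-1}L\Psi_j+L\Theta,\qquad\Theta_t=\frac Rt+\mathcal H,\qquad\theta_t=\mathcal H-(\log t)R'a_t,
\end{equation}
where
\[
\mathcal H=\sum_{1/\delta<j\leq2J}t^{j\delta-2}H_j-\sum_{j\leq J}t^{j\delta-1}\big(\Psi_j'L\Theta+\nabla\Psi_j\cdot\nabla\Theta\big)-\tfrac12|\nabla\Theta|^2+\tfrac12\big(\Delta A+|\nabla A|^2\big).
\]
Both $t\mathcal H$ and $tR'a_t$ are therefore linear combinations of terms of the forms
\begin{equation}\label{types}
t^{j\delta-1}\PP_j\ \ (1<j\delta<2),\qquad t^{j\delta}\PP_{j,2j-|\nu|}\,\partial^\nu\Theta\ \ (0<j\delta\leq1,\ |\nu|\geq1),\qquad t|\nabla\Theta|^2,\qquad t\PP_{0,2}.
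\end{equation}

We will study solutions on an interval $I\subset(0,1]$ which satisfy
\begin{equation}\label{H}
\sup_{t\in I}\|(a,\theta)(t)\|_{\CC^r}\leq K,\qquad r\geq2D.
\end{equation}
Implicit constants may depend on $r$ and $K$, but not on $I$. By \eqref{ren} and the choice of $\ep$, we then have, in $\CC^{r-D}$,
\begin{equation}\label{rough}
\phi=O(t^{\delta-1}),\qquad a_t=O(t^{\delta-1}),\qquad\Theta=O(\jb{\log t}),\qquad\theta_t=O(t^{\ep-1}).
\end{equation}
In particular, if $I=(0,T]$, then $(a,\theta)$ has a limit $(a_+,\theta_+)$ at $t=0$, attained at the rate $t^\ep$.

\begin{lemma}\label{lemasym}
Let $I=(0,T]$.
\begin{itemize}
\item[(i)] A solution satisfying \eqref{H} has scattering data $a_+$ and $\phi_+=\theta_+-\mathcal LR[A_+]$.
\item[(ii)] Two solutions satisfying \eqref{H} with the same $(a_+,\theta_+)$ coincide.
\item[(iii)] If $a$ and $t^{1-\delta}\phi$ are bounded in $\CC^r$, $r\geq2D$, then $\theta$ is bounded in $\CC^{r-D}$.
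\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\Pi\in\PP_k$ and $(k+n)\delta\leq1$, define $\mathcal T_n\Pi\in\PP_{k+n}$, and then $\Phi_j$, by
\begin{equation}\label{rec2}
\mathcal T_0\Pi=\Pi,\qquad\mathcal T_n\Pi=\frac1{n\delta}\sum_{j=1}^n\mathcal T_{n-j}(\Pi'L\Psi_j),\qquad\Phi_j=\sum_{k=1}^{\min(j,J)}\mathcal T_{j-k}\Psi_k.
\end{equation}
We claim that
\[
\Pi[A(t)]=\sum_{n\geq0,\ (k+n)\delta\leq1}t^{n\delta}\,\mathcal T_n\Pi[A_+]+O_{L^\infty}(t^{1-k\delta+\ep}).
\]
If $k\delta>1$, the sum is empty and the last exponent is negative, so this is trivial. If $k\delta\leq1$, it follows by downward induction on $k$, by integrating
\[
\partial_t\Pi=\sum_{j\leq J}t^{j\delta-1}\Pi'L\Psi_j+O(\jb{\log t})
\]
from $0$; the errors in the integrand are $O(t^{\ep-k\delta})$. Apply the claim to each $\Psi_k$. Since also $R[A(t)]=R[A_+]+O(t^\delta)$, we obtain \eqref{scat}.

(ii) By \eqref{ren}, the difference $z$ of the two pairs $(a^i,\theta^i)$ satisfies
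\[
\|z(t)\|_{\CC^k}\lesssim\int_0^tt'^{\,\ep-1}\|z(t')\|_{\CC^{k+4J}}\,dt',\qquad 0<k\leq r-4J.
\]
Iterating $\lceil3/\ep\rceil$ times, we find that $\alpha=a^1-a^2$ and $\varphi=\phi^1-\phi^2$ are $O(t^2)$ in $\CC^2$. They solve \eqref{lin} with $F_1=F_2=0$, with $A$ and $\phi$ the averages of $A^i$ and $\phi^i$, and with
\[
G=pt^{\delta-2}\int_0^1e^{p(yA^1+(1-y)A^2)}\,dy>0.
\]
By \eqref{rough}, $\dot G\leq Ct^{\delta-1}G$ and $|\rho_t+\dv(\rho\nabla\phi)|\lesssim t^{\delta-1}\rho$. Thus \eqref{idE} gives $\frac d{dt}\int\rho E\leq Ct^{\delta-1}\int\rho E$. Since $\int\rho E\to0$ as $t\to0$, we get $E=0$. Then $\alpha=0$ and $\varphi$ is constant in $x$ and $t$, so $\varphi=0$.

(iii) Initially $\theta=O(t^{-y})$ with $y=1-\delta$. If this bound holds for some $y\in[0,1-\delta]$, then \eqref{ren} gives $\theta_t=O(t^{\ep-1-y})$ with $4J$ fewer derivatives. Hence $y$ can be replaced by $\max(y-\frac\ep2,0)$. We reach $y=0$ in at most $\lceil2/\ep\rceil$ steps.
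\end{proof}

\subsection{The main estimate}

Assume \eqref{H} and fix $\la$; we often omit this index. Let $\beta=1-\frac\delta2\in(\frac12,1)$, and introduce the functions of $(x,t)$
\begin{gather*}
\gamma=\frac{t^{-\beta}W^{p/2}}\la,\qquad\mu^2=1+\gamma,\qquad\sigma=\frac\gamma{1+\gamma},\qquad q=t\la^2\mu^2,\\
\tau=t\la^2\Lambda^2,\qquad\zeta=\Big(\frac\tau{1+\tau}\Big)^3,\qquad\eta=\frac1{(1+\tau)^3}.
\end{gather*}
They are temperate uniformly in $t$ and $\la$, and they change by bounded factors when $\la$ is replaced by $\la'\sim\la$. Since $(\Lambda-1)^{2\delta}=\la^{2-2\delta}W^p$,
\begin{equation}\label{key}
t^\delta W^p\la^2=\tau^\delta(1-\Lambda^{-1})^{2\delta}\leq\tau^\delta,\qquad t^{j\delta-1}W^{jp}\la^{2j-2}\leq\tau^{j\delta-1}\Lambda^2.
\end{equation}
In particular $q=\tau\Lambda^{-2}+\tau^{\delta/2}(1-\Lambda^{-1})^\delta$. Hence
\begin{equation}\label{qtau}
\min(\tau,\tau^{\delta/2})\lesssim q\lesssim\max(\tau,\tau^{\delta/2}),\qquad\frac{\mu^2}{\Lambda^2}=\frac q\tau,\qquad t\leq\tau\lesssim t\la^D.
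\end{equation}

We measure the solution by $Y$ where it oscillates ($\tau\gtrsim1$), and by $Z$ where it does not ($\tau\lesssim1$):
\begin{gather*}
\vartheta=\Theta_\la-(\log\tau)R_\la=\theta_\la-2\log(\la\Lambda)R_\la,\\
Y^2=\mu^2a_\la^2+\mu^{-2}\phi_\la^2,\qquad Z^2=\Lambda^2a_\la^2+\Lambda^{-2}\vartheta^2,\qquad X=\zeta Y+\eta Z,\qquad n_\la(t)=\|X_\la(t)\|_\la.
\end{gather*}
By \eqref{rough} and $\zeta\lesssim t^3\la^D$,
\begin{equation}\label{trivial}
X_\la\lesssim\la^{D-r}.
\end{equation}
If $I=(0,T]$, then $X_\la(t)\to Z_\la(0)$ uniformly as $t\to0$, and this defines $n_\la(0)$.

We call a sequence $h=(h_\la)$ \emph{admissible} if $h_1=1$ and $h_\la\leq h_{2\la}\leq2^{2r-D}h_\la$. For such $h$ let
\[
\NN_h(t)^2=1+\sum_\la h_\la^2\,n_\la(t)^2.
\]

\begin{prop}\label{propmain}
Let a solution satisfy \eqref{H}, and let $h$ be admissible. Then
\[
\NN_h(t)\leq C(r,K)\,\NN_h(t_0)\qquad\text{for all }t,t_0\in\overline I.
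\]
The same holds if $n_\la$ is replaced by $\|\jb x^{-m}X_\la\|_{L^2}$.
\end{prop}

Before the proof, we compare $Y$ with $Z$. For a family $(V_\la)$ of functions, write
\[
V^*=|V_\la|+\la^{-1}\sum_{\la'\sim\la}|V_{\la'}|+\la^{D-2r}.
\]
With our conventions, $V^{**}\lesssim V^*$. By Lemma \ref{lempara},
\begin{equation}\label{Pjk}
P_\la\Pi\preceq W^{jp}\la^ka^*\qquad\text{for }\Pi\in\PP_{j,k}.
\end{equation}
In particular $R_\la\preceq\Lambda^2a^*$, by \eqref{key}. Let $Q=\tau+\tau^{-1}$. We have
\[
\phi_\la-\vartheta=\sum_{j\leq J}t^{j\delta-1}P_\la\Psi_j+(\log\tau)R_\la\preceq Q\Lambda^2a^*.
\]
Here and in \eqref{Pjk}, the term $\la^{D-2r}$ is understood without the factor $W^{jp}$. This is harmless, because $t^{-1}\lesssim\la^D\tau^{-1}$ and $t\leq\tau$, so its coefficient obeys the bounds in \eqref{key} up to a factor $\la^D$.

By \eqref{qtau}, $(\mu/\Lambda)^{\pm1}\lesssim Q^{1/2}$. It follows that
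\begin{equation}\label{YZ}
Y\preceq Q^{3/2}Z^*,\qquad Z\preceq Q^{3/2}Y^*.
\end{equation}
We insert this in the second terms of $Y\lesssim\zeta Y+\eta^2Y$ and $Z\lesssim\eta Z+\zeta^2Z$, and obtain
\begin{equation}\label{conv}
Y\preceq\zeta^{-1/2}X^*,\qquad Z\preceq\eta^{-1/2}X^*.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propmain}]
The functions $\alpha=a_\la$ and $\varphi=\phi_\la$ solve \eqref{lin} with $G=pt^{\delta-2}e^{pA}$. By \eqref{sys},
\begin{equation}\label{Gdot}
G\sim\la^2\gamma^2,\qquad\dot G=-\Big(\frac{2\beta}t+\frac p2\Delta\phi\Big)G,\qquad\rho_t+\dv(\rho\nabla\phi)=0.
\end{equation}
The Laplacians in \eqref{sys} commute with $P_\la$. To each of the other terms we apply Lemma \ref{lempara} with $f=(a,t^{1-\delta}\phi)$. This yields
\begin{align*}
F_1&\preceq\sum_{\la'\sim\la}\big(t^{\delta-1}|a_{\la'}|+|\phi_{\la'}|\big)+t^{-2}\la^{D-2r},\\
F_2&\preceq\sum_{\la'\sim\la}\big(t^{\delta-1}|\phi_{\la'}|+(1+\la\gamma^2)|a_{\la'}|\big)+t^{-2}\la^{D-2r}.
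\end{align*}
Since $t^{\delta-1}+\mu^2+\la\gamma\lesssim t^{-\beta}$ and $\zeta\lesssim t^3\la^D$, we get
\begin{equation}\label{source}
\zeta\big(\mu|F_1|+\mu^{-1}|F_2|\big)\preceq t^{-\beta}\Big(\sum_{\la'\sim\la}X_{\la'}+\la^{D-2r}\Big).
\end{equation}

\smallskip\noindent{\bf The modified energy.} Set
\[
B=\Big(\frac q{1+q}\Big)^\ep-\sigma,\qquad b_1=\frac{\min(q^\ep,q^{-1})}t,\qquad b_2=\frac{\sigma(1-\sigma)}t.
\]
Since $tq_t\sim q$ and $\sigma_t=-\beta b_2$, we have $|B|\leq1$ and $B_t\sim b_1+b_2$. By \eqref{qtau} and $q\leq2t^{\delta/2}\la^2$,
\begin{equation}\label{b1}
\frac\zeta{tq}+\frac{(\tau^\ep+\tau^2)\eta}t\lesssim b_1\lesssim\la^2t^{\ep\delta/2-1}.
\end{equation}
For $\omega\in\Omega_\la$ and constants $M_0\geq1$, $M\in\R$, define
\[
\mathcal E=\int w^2\mathfrak e\,dx,\qquad w^2=\omega^2\rho\,e^{MB},\qquad
\mathfrak e=\frac{\zeta^2}{\la^2\mu^2}\Big(E-\frac{\beta\sigma}t\alpha\varphi\Big)+M_0\eta^2Z^2.
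\]
As $|\nabla B|\lesssim1$, we have
\[
e^{MB(x)-MB(y)}\leq\min\big(e^{C|M||x-y|},e^{2|M|}\big)\leq C\jb{\la(x-y)}
\]
once $\la\geq\la_0(M)\geq2$. We assume this for now. Then $w$ is temperate uniformly in $M$, so constants do not depend on $M$ unless we write $C_M$.

We fix $M_0$ so large that
\begin{equation}\label{coer}
\int w^2\mathfrak e\sim\int w^2X^2,\qquad\int w^2B_t\,\mathfrak e\sim\int w^2(b_1+b_2)X^2.
\end{equation}
To see that this is possible, note that by \eqref{Bern} and \eqref{Gdot} the term containing $E$ is equivalent to $\zeta^2Y^2$ after integration against either weight. The mixed term is at most
\[
\zeta^2q^{-1}|\alpha\varphi|\leq\ep'\zeta^2Y^2+(\ep')^{-1}\zeta^2q^{-2}\mu^2\alpha^2,
\]
with $\ep'$ small. Where $\tau$ exceeds a large constant, the last term is at most $\ep'\zeta^2Y^2$. Elsewhere it is $O(\eta^2Z^2)$, because $\zeta^2q^{-2}\mu^2=\zeta^2\Lambda^2/(q\tau)$. This proves \eqref{coer}.

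Let $\widetilde n=\sum_{\la'\sim\la}n_{\la'}+\la^{D-2r}$. We claim that
\begin{equation}\label{claim}
\Big|\frac{d\mathcal E}{dt}-M\int w^2B_t\,\mathfrak e\Big|\leq C\int w^2\big(b_1(X^*)^2+b_2X^2\big)+C_Mt^{-\beta}\,\widetilde n^2.
\end{equation}

\smallskip\noindent{\bf Estimate for the oscillating part.} Let $k=\omega^2e^{MB}\zeta^2\la^{-2}\mu^{-2}$. By \eqref{Gdot}, $\frac d{dt}\int\rho f=\int\rho\dot f$. We apply this to $f=k(E-\beta\sigma t^{-1}\alpha\varphi)$ and use Lemma \ref{lemE}. Integration by parts is justified because $\omega^2\rho\in L^1$ and all other factors are bounded for fixed $t$ and $\la$. In each resulting integral, Cauchy--Schwarz and \eqref{Bern} allow us to replace a derivative of $\alpha$ or $\varphi$ by a factor $\la$. Apart from the term with $MB_t$, there are five groups of terms.

(1) The main terms come from $\partial_t\mu^{-2}=\beta\sigma t^{-1}\mu^{-2}$ multiplying $E$, from the part $-2\beta t^{-1}G$ of $\dot G$, and from the first three terms of \eqref{idV}. Their sum is
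\[
\frac{\beta k}t\Big(\sigma E-2G\alpha^2-\sigma\big(E-|\nabla\alpha|^2-2G\alpha^2\big)\Big)=\frac{\beta k}t\Big(\sigma|\nabla\alpha|^2-2(1-\sigma)G\alpha^2\Big).
\]
Since $\sigma\mu^{-4}+(1-\sigma)\gamma^2\mu^{-4}=\sigma(1-\sigma)$, they contribute at most $C\int w^2b_2\zeta^2\mu^2\alpha^2\leq C\int w^2b_2X^2$.

(2) The remaining time derivatives of the weights fall on $\zeta^2$, or on the factor $\sigma\mu^{-2}t^{-1}$ of the mixed term. Since $|\zeta_t|\lesssim\zeta t^{-1}(1+\tau)^{-1}$ and $q\lesssim1+\tau$, they contribute at most $C\int w^2(tq)^{-1}\zeta^2Y^2$. By \eqref{conv} and \eqref{b1}, this is $\lesssim\int w^2b_1(X^*)^2$.

(3) In the divergence terms we integrate by parts. By \eqref{omega} and the definitions,
\[
|\nabla\log k|\leq C_M\Big(\frac1\la+\sigma+\frac1{1+t\la^2}\Big),\qquad|\nabla\sigma|\lesssim\sigma.
\]
We have $\mu^2\lesssim t^{-\beta}$, $\la\mu^2\sigma=\la\gamma\leq t^{-\beta}$ and $\la/(1+t\la^2)\leq t^{-1/2}$. Hence
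\[
\la\mu^2|\nabla\log k|\leq C_Mt^{-\beta},\qquad\frac\sigma{t\la}=\frac{\la\gamma}q\leq\frac{t^{-\beta}}q.
\]
Up to a constant $C_M$, these two quantities are the factors which multiply $w^2\zeta^2Y^2$ in the contributions of the fluxes in \eqref{idE} and \eqref{idV}. So these terms are bounded by
\begin{equation}\label{good}
C_Mt^{-\beta}\int w^2(1+q^{-1})\zeta^2Y^2.
\end{equation}
By \eqref{conv} and \eqref{qtau}, $(1+q^{-1})\zeta Y\preceq X^*$. Thus \eqref{good} is at most $C_Mt^{-\beta}\widetilde n^2$.

(4) The terms containing $\nabla^2\phi$, and those where $\nabla\phi\cdot\nabla$ falls on a weight, are also bounded by \eqref{good}, in view of \eqref{rough}.

(5) In the terms with $F_1,F_2$ we move the derivative off $F_i$. They are then bounded by
\[
C_M\big\|w(1+q^{-1})\zeta Y\big\|_{L^2}\,\big\|w\zeta(\mu|F_1|+\mu^{-1}|F_2|)\big\|_{L^2}\leq C_Mt^{-\beta}\widetilde n^2,
\]
where we used \eqref{source}.

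\smallskip\noindent{\bf Estimate for the non-oscillating part.} We first show that
\begin{equation}\label{frozen}
t\Lambda|\partial_ta_\la|+t\Lambda^{-1}|\partial_t\vartheta|\preceq(\tau^\ep+\tau^2)Z^*.
\end{equation}
Let $\ell=\jb{\log\tau}$, so that $\jb{\log t}\lesssim\la\ell$. From $R_\la\preceq\Lambda^2a^*$ we get $\Lambda^{-1}\Theta^*\preceq\ell Z^*$. We apply Lemma \ref{lempara} with $f=(a,\Theta/\jb{\log t})$, followed by \eqref{key}. The first equation in \eqref{ren} gives
\[
t\Lambda\,\partial_ta_\la\preceq\sum_{j\leq J}\tau^{j\delta}\Lambda a^*+t\la^2\Lambda(\Theta^*+\ell a^*)\preceq\Big(\sum_{j\leq J}\tau^{j\delta}+\ell\tau\Big)Z^*.
\]
The second gives $\partial_t\vartheta=P_\la\mathcal H-(\log\tau)P_\la(R'a_t)$, since the terms $R_\la/t$ cancel. Applying $\Lambda^{-1}P_\la$ to the four kinds of terms in \eqref{types}, we obtain the respective bounds
\[
\tau^{j\delta-1}\Lambda a^*,\qquad\tau^{j\delta}\Lambda^{-1}(\Theta^*+\ell a^*),\qquad\ell\tau\Lambda^{-1}\Theta^*,\qquad\tau a^*.
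\]
For the second kind we used that at most $2j-1$ derivatives fall on $a$, and the spare factor $\la^{-1}$ turns $\jb{\log t}$ into $\ell$. Every term is thus $\preceq\ell^3\tau^yZ^*$ for one of finitely many exponents $y\in(\ep,1]$. This proves \eqref{frozen}.

We also have $t|\eta_t|\lesssim(\tau^\ep+\tau^2)\eta$ and $|\rho_t|\lesssim t^{-\beta}\rho$. So, apart from the term with $MB_t$, the derivative of $\int w^2\eta^2Z^2$ is bounded by
\[
\frac Ct\int w^2(\tau^\ep+\tau^2)\eta^2(Z^*)^2+C_Mt^{-\beta}\widetilde n^2.
\]
By \eqref{conv} and \eqref{b1}, the first term is $\lesssim\int w^2b_1(X^*)^2$. The claim \eqref{claim} is proved.

\smallskip\noindent{\bf Summation.} By the upper bound in \eqref{b1},
\[
\int w^2b_1(X^*)^2\leq C\int w^2b_1X^2+C_Mt^{\ep\delta/2-1}\widetilde n^2.
\]
Choose $|M|$ large, with $M<0$ if $t>t_0$ and $M>0$ if $t<t_0$. By \eqref{coer}, the term $M\int w^2B_t\mathfrak e$ absorbs $C\int w^2(b_1+b_2)X^2$. We integrate \eqref{claim}, take the supremum over $\omega\in\Omega_\la$, and find
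\[
n_\la(t)^2\lesssim n_\la(t_0)^2+\la^{2(D-2r)}+\Big|\int_{t_0}^tt'^{\,\ep\delta/2-1}\sum_{\la'\sim\la}n_{\la'}(t')^2\,dt'\Big|.
\]
For $\la<\la_0(M)$ this holds by \eqref{trivial}, and it extends to $\overline I$ by continuity.

Multiply by $\min(h_\la,n)^2$ and sum in $\la$. The sums are finite by \eqref{trivial}. The terms $\la^{2(D-2r)}$ contribute $O(1)$ uniformly in $n$, if $D$ in the definition of admissibility is increased by one. Gronwall's inequality and the limit $n\to\infty$ give the first assertion. The second follows by using only $\omega=1$.
\end{proof}

Next, we relate $\NN_h$ to the norms \eqref{spaces}. Let $\|\cdot\|_{\X^h}$ and $\|\cdot\|_{\Y^h}$ denote these norms with $\la^s$ replaced by $h_\la$.

\begin{lemma}\label{lemnorm}
Assume \eqref{H}, and let $h$ be admissible.
\begin{itemize}
\item[(i)] If $h_\la=\la^s$, then $\|(a,\theta)(t)\|_{\CC^{s-D}}\lesssim\NN_h(t)$ uniformly in $t$.
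\item[(ii)] $\NN_h(t)\sim1+\|\psi(t)\|_{\X^h}$, uniformly for $t$ bounded away from zero.
\item[(iii)] If $I=(0,T]$, then $\NN_h(0)\sim1+\|(a_+,\phi_+)\|_{\Y^h}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{Pjk} and \eqref{conv}, $|a_\la|+|\theta_\la|\preceq\la^DX^*$. Now use \eqref{embed}.

(ii) For $\la\geq1/t$ we have $\mu\sim1$ and $\tau\geq1$. Hence $|\psi_\la|\sim Y\lesssim X\preceq Y^*$ by \eqref{YZ}. The lower frequencies contribute a bounded amount.

(iii) Let $g_\la=2\log(\la\Lambda_\la)$. At $t=0$ we have $\vartheta-P_\la\phi_+=P_\la\mathcal LR-g_\la R_\la$. The derivatives of $g_\la$ of any positive order are bounded uniformly in $\la$. So this difference equals
\[
\sum_{\la'\sim\la}\big(P_\la(g_{\la'}R_{\la'})-g_\la P_\la R_{\la'}\big)+O(\la^{-2r}).
\]
Since $|g_{\la'}(y)-g_\la(x)|\lesssim\jb{x-y}$ for $\la'\sim\la$, and $R_\la\preceq\Lambda^2a^*$, we obtain
\[
\Lambda^{-1}(\vartheta-P_\la\phi_+)\preceq\sum_{\la'\sim\la}\Lambda_{\la'}|P_{\la'}a_+|+\la^{D-2r}.
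\]
The right-hand side is controlled by either of the two quantities in (iii).
\end{proof}

\subsection{Solutions up to $t=0$}\label{S:end}

We now fix $D$ so that all the statements above hold, and so that the maps between $(a,\phi)$ and $(a,\theta)$, and between $(a_+,\phi_+)$ and $(a_+,\theta_+)$, lose at most $D$ derivatives. We set
\[
r_0=4D,\qquad s_0=14D.
\]

\begin{prop}\label{propexist}
Let $r\geq7D$ and $K>0$. There is $T=T(r,K)\in(0,1]$ with the following property. If $0<t_0\leq T$ and $\|(a,\theta)(t_0)\|_{\CC^r}\leq K$, then the solution exists on $(0,T]$ and
\[
\sup_{0<t\leq T}\|(a,\theta)(t)\|_{\CC^{r-4D}}\leq K+1.
\]
Such a solution also exists for $t_0=0$, that is, with a prescribed limit $(a_+,\theta_+)$.
\end{prop}

\begin{proof}
Let $t_0>0$, $s=r-2D$ and $h_\la=\la^s$. Then $\psi(t_0)\in\X^s$, and $\NN_h(t_0)\leq C(K)$ by \eqref{trivial}. Proposition \ref{proplocal} gives a local solution in $\X^s$, for which $(a,\theta)$ is continuous in $\CC^{r-4D}$.

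Consider an interval around $t_0$ on which $\|(a,\theta)\|_{\CC^{r-4D}}\leq K+1$. Since $s\leq2(r-4D)-D$, the sequence $h$ is admissible, and Proposition \ref{propmain} gives $\NN_h(t)\leq C(K)$ there. By Lemma \ref{lemnorm} (i), $(a,\theta)$ is bounded by $C(K)$ in $\CC^{r-3D}$. Then \eqref{rough} yields
\[
\|(a,\theta)(t)\|_{\CC^{r-4D}}\leq K+C(K)T^\ep\leq K+\tfrac12
\]
if $T$ is small. By Lemma \ref{lemnorm} (ii), the norm $\|\psi(t)\|_{\X^s}$ cannot blow up at a positive time. A continuity argument extends the solution to $(0,T]$ with the stated bound.

For $t_0=0$, prescribe $(a,\theta)(t_n)=(a_+,\theta_+)$ with $t_n\to0$. By \eqref{rough}, these solutions are uniformly H\"older continuous on $[0,T]$ with values in $\CC^{r-5D}$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally to the required solution.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{mainTHM}]
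Let $s\geq s_0$.

\smallskip\noindent{\bf Step 1. Regularity.} Let $\psi$ be a regular solution on $(0,T]$. By Lemma \ref{lemasym}, it satisfies \eqref{H} with $r=3D$, it has scattering data, and it is determined by them.

Suppose that $\psi(t_0)\in\X^s$ for some $t_0>0$, or that $(a_+,\phi_+)\in\Y^s$. If \eqref{H} holds for some $r\geq3D$, apply Proposition \ref{propmain} and Lemma \ref{lemnorm} with $h_\la=\la^{\min(s,2r-D)}$. This gives \eqref{H} with $r$ replaced by $\min(s-D,2r-2D)$. After finitely many steps we reach $r=s-D$, and then $h_\la=\la^s$ is admissible. It follows that $(a_+,\phi_+)\in\Y^s$ and that $\psi$ is locally bounded in $\X^s$ on $(0,T]$. By Proposition \ref{proplocal} and uniqueness, $\psi\in C((0,T];\X^s)$.

\smallskip\noindent{\bf Step 2. The wave operator.} If $(a_+,\phi_+)$ lies in a bounded set of $\Y^s$, then $a_+$ and $\theta_+=\phi_++\mathcal LR[A_+]$ are bounded in $\CC^{s-2D}$. Proposition \ref{propexist} gives a solution on a uniform interval, with $(a,\theta)$ uniformly bounded in $\CC^{s-6D}$. It is regular by \eqref{rough}, and it has the prescribed scattering data by Lemma \ref{lemasym} (i). Together with Step 1, this proves (i). It also shows that $\psi(T)\mapsto(a_+,\phi_+)$ is an injective map of $\mathcal U_T$ into $\Y^s$.

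\smallskip\noindent{\bf Step 3. From uniform to strong convergence.} A convergent sequence in $\X^s$ or $\Y^s$ has uniformly small dyadic tails. So it is bounded in $\X^h$ or $\Y^h$ for some $h_\la=\la^sd_\la$, where $d_1=1$, $d_\la\leq d_{2\la}\leq2d_\la$ and $d_\la\to\infty$. This $h$ is admissible for $r=s-6D$, because $s+1\leq2(s-6D)-D$. Conversely, by \eqref{embed}, a sequence which is bounded in $\X^h$ or $\Y^h$ and converges uniformly also converges in $\X^s$ or $\Y^s$.

Now consider solutions $\psi^n,\psi$ on $(0,t_1]$ which satisfy \eqref{H} uniformly with $r=s-6D$, and the two limits
\[
\psi^n(t_1)\to\psi(t_1)\ \text{ in }\X^s,\qquad(a^n_+,\phi^n_+)\to(a_+,\phi_+)\ \text{ in }\Y^s.
\]
By Proposition \ref{propmain} and Lemma \ref{lemnorm}, if one of them holds and the other holds in $L^\infty$, then both hold.

\smallskip\noindent{\bf Step 4. The set $\mathcal U_T$ is open and the map is continuous.} Let $\psi(T)\in\mathcal U_T$, and let $\psi^n(T)\to\psi(T)$ in $\X^s$. By Step 1, $(a,\theta)$ is bounded in $\CC^{s-2D}$, say by $K$. Let $t_1=\min\big(T,T(s-2D,K+1)\big)$. By Proposition \ref{proplocal}, on each compact subinterval of $(0,T]$ the solutions $\psi^n$ exist for large $n$ and converge to $\psi$ in $\X^s$.

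In particular, $\|(a^n,\theta^n)(t_1)\|_{\CC^{s-2D}}\leq K+1$ for large $n$. By Proposition \ref{propexist}, these $\psi^n$ are regular and satisfy \eqref{H} on $(0,t_1]$ uniformly with $r=s-6D$. Hence $\mathcal U_T$ is open.

The limits at $t=0$ are attained at a rate independent of $n$. So $(a^n_+,\theta^n_+)\to(a_+,\theta_+)$ in $\CC^{s-7D}$, and thus $\phi^n_+\to\phi_+$ uniformly. Step 3 gives convergence in $\Y^s$.

\smallskip\noindent{\bf Step 5. The set $\mathcal V_T$ is open and the inverse is continuous.} Let $(a^n_+,\phi^n_+)\to(a_+,\phi_+)\in\mathcal V_T$ in $\Y^s$. By Step 2, the corresponding solutions exist on a common interval $(0,t_1]$, $t_1\leq T$, and satisfy \eqref{H} uniformly with $r=s-6D$. We show that $\psi^n(t_1)\to\psi(t_1)$ uniformly.

Otherwise there are points $x_n$ such that $|\psi^n-\psi|(x_n,t_1)$ is bounded away from zero along a subsequence. If $(x_n)$ has a bounded subsequence, the Arzel\`a--Ascoli theorem produces a second solution with the limit $(a_+,\theta_+)$. This contradicts Lemma \ref{lemasym} (ii).

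If $|x_n|\to\infty$, translate $a^n+i\theta^n$ and $a+i\theta$ by $x_n$, and pass to local limits $\chi_1,\chi_2$ along a subsequence. These limits are bounded and continuous on $\R^N\times[0,t_1]$, and they agree at $t=0$. The function $W$ and all derivatives of $\log W$ vanish at infinity. Hence the translates of $\phi^n-\theta^n$ and $\phi-\theta$ tend to zero for each $t>0$, and by \eqref{sys} both $e^{\chi_1}$ and $e^{\chi_2}$ solve the free Schr\"odinger equation. By uniqueness for tempered distributions they are equal, and by continuity $\chi_1=\chi_2$. This is again a contradiction.

By Step 3, $\psi^n(t_1)\to\psi(t_1)$ in $\X^s$. Since $\psi\in C([t_1,T];\X^s)$, Proposition \ref{proplocal} shows that $\psi^n$ extends to $(0,T]$ for large $n$, and that $\psi^n(T)\to\psi(T)$ in $\X^s$. This proves (ii).
\end{proof}

\section{Theorem \ref{cauchy}}\label{S:cauchy}

Let $b\geq1$. By scaling and time translation, $u_b$ solves the equation in \eqref{NLS}, and
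\[
u_b(x,b)=b^{-2/p}e^{\frac{i|x|^2}{2b}}\big(\jb\cdot^{-m}e^{\psi_0}\big)(x/b).
\]
This has the form \eqref{PC} with
\[
W=c\jb x^{-m},\qquad c=b^{\frac N2-\frac2p}\leq1,\qquad\psi(1/b)=\overline{\psi_0}.
\]
Since $c^p=b^{\delta-2}$, at $t=1/b$ we have, in $\CC^{s-2D}$,
\[
t^{j\delta-1}\Psi_j=O\big(b^{1-j\delta}c^{jp}\big)=O(b^{1-2j}),\qquad R\log t=O(b^{-1}\log b).
\]
Hence $\|(a,\theta)(1/b)\|_{\CC^{s-2D}}\leq K$, where $K$ depends on $\|\psi_0\|_{\X^s}$ but not on $b$.

The time $T(s-2D,K)$ in Proposition \ref{propexist} is independent of $c$. So for $b\geq1/T(s-2D,K)$ the solution is regular on $(0,1/b]$, and $|a|\leq C(K)$. The corresponding solution of \eqref{NLS} is locally bounded in $L^2\cap L^\infty$, and hence it is the $L^2$ solution of \cite{Ts}. Undoing the scaling, the bound on $a$ becomes \eqref{decay}.

Finally, returning to $c=1$ only adds the constant $\log c$ to $a$. Thus $\overline{\psi_0}+\log c\in\mathcal U_{1/b}$, and Theorem \ref{mainTHM} (ii) gives the remaining assertions. \qed

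\section{Regularity criterion}\label{S:sharp}

We prove Corollary \ref{sharp}, with $c=1$. The factorization of $e^{it\Delta/2}$ through the Fourier transform gives
\[
\|\jb x^se^{-it\Delta/2}u(t)\|_{L^2}=\|v(1/t)\|_{H^s}.
\]
If $f$ is supported in a fixed ball, then $f_\la=O(\la^{-k}\jb x^{-k})$ for every $k$ outside the doubled ball, while $\Lambda_\la\sim\la^\kappa$ inside it. So for compactly supported data the $\Y^s$ norm is equivalent to the norm of $H^{s+\kappa}\times H^{s-\kappa}$. This remains true if $\|\cdot\|_\la$ is replaced by $\|W\cdot\|_{L^2}$.

Suppose that $(a_+,\phi_+)\in H^{s+\kappa}\times H^{s-\kappa}$. By Step 1 of the proof of Theorem \ref{mainTHM}, $\psi(1/t)\in\X^s$. Hence $e^{\psi(1/t)}\in\X^s$, and $v(1/t)\in H^s$ by \eqref{commW}.

Conversely, let $v(1/t)\in H^s$. Suppose we know that $(a_+,\phi_+)\in\Y^{s'}$ for some $s'\in[s_0,s)$; this holds for $s'=s_0$. Put $s''=\min(s,s'+1)$. By Step 1, $\psi(1/t)\in\X^{s'}$, and \eqref{H} holds with $r=s'-D$. Lemma \ref{lempara}, applied to $e^\psi$, and \eqref{commW} give at time $1/t$
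\[
\psi_\la\preceq\sum_{\la'\sim\la}\big(\jb x^m|v_{\la'}|+\la^{-1}|\psi_{\la'}|\big)+\la^{1-2r}.
\]
Therefore $\sum_\la\la^{2s''}\|W\psi_\la(1/t)\|_{L^2}^2<\infty$. The sequence $h_\la=\la^{s''}$ is admissible, and the proofs of parts (ii) and (iii) of Lemma \ref{lemnorm} apply without change to the norm $\|W\cdot\|_{L^2}$. The second assertion of Proposition \ref{propmain} now gives
\[
\sum_\la\la^{2s''}\big(\|W\Lambda_\la P_\la a_+\|_{L^2}^2+\|W\Lambda_\la^{-1}P_\la\phi_+\|_{L^2}^2\big)<\infty.
\]
Thus $(a_+,\phi_+)$ lies in $H^{s''+\kappa}\times H^{s''-\kappa}$, and hence in $\Y^{s''}$. After finitely many steps $s''=s$. \qed

\end{document}
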